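\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bur}{\mathcal{B}}
\newcommand{\KV}[1]{\mathrm{K}_0(\mathsf{Var}_{#1})}
\newcommand{\artcl}{\mathit{ArtCl}_k}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\kar}{char}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
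\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The classes of stably rational tori]{The classes of stably rational tori in the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"okaeus expressed the class of a quasi-split torus in the Grothendieck ring of varieties $\KV{k}$ by means of $\lambda$-operations and the class $\bbL$ of the affine line. We extend his formula, up to additive torsion, to every stably rational torus over every field, without localizing at $\bbL$ or at any polynomial in $\bbL$. In characteristic zero this range is optimal: a torus is stably rational if and only if a nonzero multiple of its class is a polynomial in $\bbL$ over the subring generated by zero-dimensional varieties. For stably rational tori with cyclic splitting field, in particular over finite fields, the formula holds exactly.
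\end{abstract}

\maketitle

\section{Introduction}

Let $\KV{k}$ be the Grothendieck ring of varieties over a field $k$, let $\bbL$ be the class of the affine line, and let $\artcl$ be the subring of Artin classes, generated by the finite \'etale $k$-schemes. The cohomology of a torus is an exterior algebra, so one may hope to write its class in terms of $\bbL$ and the $\lambda$-operations on $\artcl$. R\"okaeus \cite{Ro} did this for the torus $L^*$ of units in an $n$-dimensional separable $k$-algebra $L$:
\begin{equation}\label{eq:rokaeus}
[L^*]=\sum_{i=0}^n(-1)^i\lambda^i\bigl([\spec L]\bigr)\bbL^{n-i}\in\KV{k}.
\end{equation}
He also noted the analogous formula for $L^*/\Gm$, and showed that there are tori whose class lies outside $\artcl[\bbL]$. Bergh \cite{Be1} proved an equivariant form of \eqref{eq:rokaeus}.

We determine how far the formula extends. A torus $T$ is stably rational if and only if there is an exact sequence
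\begin{equation}\label{eq:resolution}
1\to L_1^*\to L_2^*\to T\to1,
\end{equation}
and the $L_i$ can be taken to be split by the splitting field of $T$ \cite[\S4.7]{Vo}. Let $G$ be the group of a finite Galois extension splitting $L_1$ and $L_2$, let $S_1$ and $S_2$ be the corresponding $G$-sets, and put $x=[S_2]-[S_1]$ in the Burnside ring $\bur(G)$. With $n=\dim T$, the series
$$\Lambda_x(t)=\sum_{i\geq0}(-1)^i\lambda^i(x)t^{n-i}$$
is a rational function of $t$. Our main result, Theorem \ref{thm:main}, is that over any field
\begin{equation}\label{eq:main}
[T]=\Lambda_x(\bbL)\in\bbQ\otimes\KV{k}.
\end{equation}
It is part of the assertion that the denominator of $\Lambda_x$, in lowest terms, is already invertible in $\bbQ\otimes\artcl[\bbL]$. Often there is no denominator, for instance when $G$ has a normal $p$-subgroup with cyclic quotient. Then \eqref{eq:main} says that
\begin{equation}\label{eq:finite}
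[T]=\sum_{i=0}^n(-1)^i\lambda^i\bigl([\spec L_2]-[\spec L_1]\bigr)\bbL^{n-i}
\end{equation}
up to an element of finite additive order. For cyclic $G$ we prove \eqref{eq:finite} in $\KV{k}$ itself. For general $G$ we do not know whether the torsion ambiguity can be removed. The ring $\KV{k}$ does have torsion in characteristic zero \cite{BL}.

The sequence \eqref{eq:resolution} gives $[L_1^*][T]=[L_2^*]$ at once. This determines the image of $[T]$ in the Grothendieck ring of stacks, where $\bbL$ and all $\bbL^m-1$ are inverted, and stably rational tori are treated in this way by Bergh \cite[\S3]{Be2} and Scavia \cite[\S2]{Sc}. The problem in $\KV{k}$ is to cancel the factor $[L_1^*]$. To do so we make use of an idea of Ganz, which we know from the account in \cite[\S\S2--3]{BL}: an isomorphism of permutation lattices yields a relation in the Grothendieck ring for every finite torsor, and this can be applied to isogenies.

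Section \ref{sec:review} fixes notation and collects the results we quote. In Section \ref{sec:necessary} we show that, in characteristic zero, a torus with class in $\bbQ\otimes\artcl[\bbL]$ must be stably rational. Section \ref{sec:exact} contains the exact formulas, among them the cyclic case. In Section \ref{sec:main} we prove \eqref{eq:main}, by cancelling one cyclotomic polynomial at a time.

\section{Review of the background}\label{sec:review}

All groups denoted $G$, $H$, $C$ or $\Gamma$ are finite, and $\Phi_d$ is the $d$th cyclotomic polynomial.

\subsection*{Burnside rings}
A general reference is \cite{Bo}. The mark at a subgroup $H\leq G$ is the ring homomorphism $m_H\colon\bur(G)\to\bbZ$ with $m_H(S)=\abs{S^H}$. The marks identify $\bbQ\otimes\bur(G)$ with a product of copies of $\bbQ$, one for each conjugacy class of subgroups. Let $e_H^G$ be the corresponding idempotents, and put $e_G=e_G^G$. With $\mu$ the M\"obius function of the lattice of subgroups,
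\begin{equation}\label{eq:idempotent}
e_G=\sum_{H\leq G}\frac{\mu(H,G)}{[G:H]}[G/H],\qquad \ind_H^Ge_H=[N_G(H):H]\,e_H^G.
\end{equation}

The $\lambda$-structure on $\bur(G)$ is the opposite of the one given by symmetric powers. When $G$ is a Galois group over $k$, the natural map $\bur(G)\to\artcl$ is compatible with the $\lambda$-operations \cite[\S3]{Ro}. For $x=[S_2]-[S_1]$ define $\Lambda_x\in\bur(G)((t^{-1}))$ as in the introduction, with $n=\abs{S_2}-\abs{S_1}$. An $H$-fixed multiset in a $G$-set is a sum of $H$-orbits. It follows that $m_H(\Lambda_x)$ is the expansion of the rational function
\begin{equation}\label{eq:marks}
f_{x,H}(t)=\prod_{O\in S_2/H}(t^{\abs O}-1)\Big/\prod_{O\in S_1/H}(t^{\abs O}-1).
\end{equation}
Thus $\lambda^i(x)=0$ for all $i>n$ if and only if every $f_{x,H}$ is a polynomial.

\subsection*{Lattices}
A lattice is a $\bbZ G$-module which is free of finite rank over $\bbZ$. A sublattice is \emph{primitive} if the quotient is a lattice. A lattice is \emph{invertible} if it is a direct summand of a permutation lattice. This property, like the splitting of an exact sequence of lattices, can be checked over the rings $\bbZ_p$. We have $\Ext^1_G(M,\bbZ G)=0$ for every lattice $M$, and $H^1(H,P)=0$ for $P$ invertible and $H\leq G$. By a \emph{presentation} of a lattice $N$ we mean an exact sequence
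\begin{equation}\label{eq:presentation}
0\to P_1\to P_2\to N\to0,\qquad P_i=\bbZ[S_i],
\end{equation}
and we then always put $x=[S_2]-[S_1]$.

Two lattices are in the same genus, written $M\vee M'$, if they become isomorphic over every $\bbZ_p$. We need the following facts \cite[\S\S30--31]{CR}, \cite{Ja}. The second and third are due to Roiter and Jacobinski.
\begin{itemize}
\item[(G1)] If $M\oplus E\vee M'\oplus E$, or if $M\subset M'$ has finite index prime to $\abs G$, then $M\vee M'$.
\item[(G2)] If $M\vee M'$, then $M$ embeds in $M'$ with finite index prime to any given positive integer, and $M^{\oplus h}\simeq M'^{\oplus h}$ for some $h\geq1$.
\item[(G3)] If $M\vee M'$ and the lattice $U$ is a faithful $\bbZ G$-module, then $M\oplus U\simeq M'\oplus U'$ for some $U'\vee U$.
\end{itemize}

A group is \emph{hypoelementary} if, for some prime $p$, it has a normal $p$-subgroup with cyclic quotient. By Conlon's theorem \cite[\S81]{CR}, $\bbZ[S]\vee\bbZ[S']$ whenever $S$ and $S'$ have the same marks at all hypoelementary subgroups. Together with (G2) this gives:
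\begin{itemize}
\item[(G4)] If $G$ is not hypoelementary, then some positive multiple of $e_G$ equals $[S]-[S']$ with $\bbZ[S]\simeq\bbZ[S']$.
\end{itemize}

\subsection*{Tori over a base}
By a \emph{$G$-cover} we mean a $G$-torsor $Y\to X$ of affine $k$-schemes of finite type. Twisting by $Y$ defines a ring homomorphism from $\bur(G)$ to the relative Grothendieck ring $\KV{X}$, which we omit from the notation. Restriction and induction for $H\leq G$ correspond to pullback and pushforward along $Y/H\to X$. Pullback is a ring homomorphism, and pushforward satisfies the projection formula.

For a lattice $M$, let $T_M$ be the twist of $M\otimes\Gm$ by $Y$. It is a torus over $X$ with cocharacter lattice $M$, and we write $[M]$ for its class in $\KV{X}$. Note that $[M\oplus M']=[M][M']$. The sequence \eqref{eq:resolution} amounts to a presentation of the cocharacter lattice of $T$.

\begin{lemma}\label{lem:mult}
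Let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices. If $T_M(K)\to T_{M''}(K)$ is onto for every field $K$ over $X$, then $[M]=[M'][M'']$. In particular, let $P$ be an invertible primitive sublattice of $E$. Then
\begin{align}
[(E\oplus M)/P]&=[E/P][M]&&\text{for every homomorphism }P\to M,\label{eq:pushout}\\
[E/Q]&=[E/P][P/Q]&&\text{for every primitive }Q\subset P.\label{eq:chain}
\end{align}
\end{lemma}
\begin{proof}
The $T_{M'}$-torsor $T_M\to T_{M''}$ is trivial over every point. By noetherian induction it is trivial over each member of a stratification. By Hilbert's Theorem 90 the hypothesis holds for $0\to P\to E\to E/P\to0$, hence for all pushouts of this sequence.
\end{proof}

\section{The necessity of stable rationality}\label{sec:necessary}

We first find the limit of any formula like \eqref{eq:rokaeus}. The argument is an application of the theorem of Larsen and Lunts.

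\begin{proposition}\label{prop:necessary}
Let $T$ be a torus over a field $k$ of characteristic zero. If a nonzero integer multiple of $[T]$ lies in $\artcl[\bbL]$, then $T$ is stably rational.
\end{proposition}
\begin{proof}
By \cite{LL,Bi} there is an additive map from $\KV{k}$ to the free abelian group on stable birational classes which kills the ideal $(\bbL)$ and sends a connected smooth projective variety $V$ to its class $\langle V\rangle$. Let $\sigma$ be its composite with the projection onto the span of the geometrically irreducible classes. By resolution of singularities, $\sigma$ kills every variety that maps to the spectrum of a nontrivial finite field extension of $k$. In particular $\sigma(\artcl[\bbL])=\bbZ\langle\spec k\rangle$. Let $N$ be the cocharacter lattice of $T$ and $r$ the rank of $N^G$. It suffices to prove that $\sigma(T)=(-1)^r\langle T\rangle$, which we do by induction on $\dim T$.

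Choose a smooth projective $G$-stable fan in $N_{\mathbb R}$ \cite{CHS}, and let $V$ be the corresponding compactification of $T$. The strata of $V$ belonging to cones that are not $G$-stable are killed by $\sigma$. The stratum of a $G$-stable cone $\tau$ is the quotient of $T$ by the quasi-split subtorus spanned by the rays of $\tau$. It is stably birational to $T$, and its split rank is $r-\dim\tau^G$. Hence
$$\langle T\rangle=\sigma(V)=\sigma(T)+\sum_{\tau\neq0}(-1)^{r-\dim\tau^G}\langle T\rangle,$$
the sum being over $G$-stable cones. The relative interiors of the cones $\tau^G$, the zero cone included, partition $N_{\mathbb R}^G$. Taking Euler characteristics with compact support gives $\sum_\tau(-1)^{r-\dim\tau^G}=1$, and the claim follows.
\end{proof}

In particular no formula of this kind holds for a norm one torus that is not stably rational, in accordance with a remark in \cite[\S4]{Ro}.

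\section{Some exact formulas in $\KV{k}$}\label{sec:exact}

In this section $Y\to X$ is an arbitrary $G$-cover, and we compute in $\KV{X}$.

\subsection*{Quotients by subalgebras}
A surjection of $G$-sets $S'\to S$ gives a primitive embedding $\bbZ[S]\subset\bbZ[S']$, sending a point to the sum of its fibre. The following proof adapts the stratification used in \cite{Ro} and the computation of marks in \cite[Lemma 2.2]{BL}.

\begin{proposition}\label{prop:basic}
For $x=[S']-[S]$ the series $\Lambda_x$ is a polynomial, and $[\bbZ[S']/\bbZ[S]]=\Lambda_x(\bbL)$.
\end{proposition}
\begin{proof}
Let $S'_s$ be the fibre over $s$ and $n_s$ its cardinality. Let $V$ be the twist by $Y$ of $\prod_{s\in S}\bbP(k^{S'_s})$. This is the Weil restriction, along a finite \'etale map to $X$, of the projectivization of a vector bundle. After stratifying $X$ we may trivialize that bundle. So $V$ has the same class as the twist of $\prod_s\bbP^{n_s-1}$, where $G$ only permutes the factors. The cells of this product are indexed by the functions $c$ on $S$ with $0\leq c(s)<n_s$. An orbit of cells twists to a vector bundle of rank $\sum c(s)$ over the corresponding \'etale $X$-scheme. Hence $[V]=\Pi(\bbL)$ for a polynomial $\Pi\in\bur(G)[t]$ with
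$$m_H(\Pi)=\prod_{O\in S/H}\frac{t^{n_O\abs O}-1}{t^{\abs O}-1},$$
where $n_O=n_s$ for $s\in O$.

Next stratify $V$ by the set $Z\subset S'$ of nonzero coordinates. Here $Z$ runs over the subsets mapping onto $S$. If $G_Z$ is the stabilizer of $Z$, the orbit of $Z$ contributes the torus over $Y/G_Z$ with lattice $\bbZ[Z]/\bbZ[S]$. By induction on $\abs{S'}$, for all groups and covers at once, it remains to show that
$$\Pi=\sum_{Z\bmod G}\ind_{G_Z}^G\Lambda_{[Z]-[S]}.$$
The mark at $H$ of the right hand side is the sum of $f_{[Z]-[S],H}$ over the $H$-stable $Z$. It factors over $O\in S/H$. The factor belonging to $O$ has denominator $t^{\abs O}-1$ and numerator
$$\prod_{O'}\bigl(1+(t^{\abs{O'}}-1)\bigr)-1=t^{n_O\abs O}-1,$$
where $O'$ runs over the $H$-orbits above $O$. So all marks agree.
\end{proof}

When $S'$ is two copies of $S$ we recover \eqref{eq:rokaeus}, in the form $[\bbZ[S]]=\Lambda_{[S]}(\bbL)$.

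\subsection*{Cyclic splitting fields}
Let $G$ be cyclic with generator $g$. For $j$ dividing $\abs G$, let $C_j$ be the quotient of order $j$ and let $Z_j=\bbZ G/(\Phi_j(g))$, a Dedekind domain. We first cut a torus into cyclotomic pieces. Such decompositions are classical in the birational theory; see \cite{Le,Vo}.

\begin{lemma}\label{lem:pieces}
Let $N$ have a presentation, and let $n_j$ be the multiplicity of $\bbQ\otimes Z_j$ in $\bbQ\otimes N$. Then $[N]=\prod_j[Z_j]^{n_j}$.
\end{lemma}
\begin{proof}
For a lattice $M$ let $M_{\leq j}$ be the kernel of $\prod_{i\leq j}\Phi_i(g)$. The quotient $\gr_jM=M_{\leq j}/M_{\leq j-1}$ is torsion free. It is therefore a projective $Z_j$-module if $j$ divides $\abs G$, and it is zero otherwise.

Fix a prime $p$, and decompose $\bbZ_p\otimes M$ according to the order $r$ of the characters of the prime-to-$p$ part of $G$. On the summand belonging to $r$, the eigenvalues of $g$ have orders $rp^i$. So on this summand the functor $M\mapsto M_{\leq j}$ is either zero or the functor of invariants under a $p$-subgroup. This has two consequences. The lattices $(P_2)_{\leq j}$ are invertible. Moreover \eqref{eq:presentation} stays exact under $M\mapsto M_{\leq j}$, because $H^1(H,P_1)=0$ for all $H$; hence it stays exact under $\gr_j$.

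For $M=\bbZ[C_i]$ the module $M_{\leq j}$ is cyclic, so $\gr_jM$ is $Z_j$ or $0$. Hence $\gr_jN$ is stably free, and therefore isomorphic to $Z_j^{\oplus n_j}$. The map $(P_2)_{\leq j}\to\gr_jP_2$ has invertible kernel, and $\gr_jP_2\to\gr_jN$ splits. Their composite is thus surjective on field-valued points of the tori. It factors through $N_{\leq j}$, so Lemma \ref{lem:mult} gives $[N_{\leq j}]=[N_{\leq j-1}][Z_j]^{n_j}$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $G$ be cyclic and let $N$ have a presentation. Then $\Lambda_x$ is a polynomial and $[N]=\Lambda_x(\bbL)$ in $\KV{X}$. In particular \eqref{eq:finite} holds in $\KV{k}$ for every stably rational torus with cyclic splitting field, the $L_i$ being split by that field.
\end{theorem}
\begin{proof}
By \eqref{eq:marks}, the mark of $\Lambda_x$ at $\langle h\rangle$ is the characteristic polynomial of $h$ on $N$. Let $\Lambda_j$ be the series attached to $\sum_{i\mid j}\mu(j/i)[C_i]$. Its marks are the characteristic polynomials on $Z_j$. So $\Lambda_j\in\bur(G)[t]$ and $\Lambda_x=\prod\Lambda_j^{n_j}$. By Lemma \ref{lem:pieces} it suffices to show that $y=[Z_j]-\Lambda_j(\bbL)$ is zero. We use induction on $j$, for all covers at once. The case $j=1$ is clear. Let $j>1$; we may assume $G=C_j$. Let $I\subset\bur(G)[t]$ be the annihilator of $y$.

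The restriction of $Z_j$ to a proper subgroup $H$ is a sum of copies of $Z_{\abs H}$. By induction $y$ vanishes on $Y/H$, so $[G/H]\in I$. Hence $I$ contains the kernel of $m_G\colon\bur(G)[t]\to\bbZ[t]$.

For a prime $\ell\mid j$, let $D_\ell$ be the set of proper divisors of $j$ that do not divide $j/\ell$. Compute the class of $\bbZ[C_j]/\bbZ[C_{j/\ell}]$ both by Lemma \ref{lem:pieces} and by Proposition \ref{prop:basic}. With the induction hypothesis this gives $\prod_{i\in D_\ell}\Lambda_i\in I$. Thus $m_G(I)$ contains $\prod_{i\in D_\ell}\Phi_i$ for each $\ell$.

If $I$ were a proper ideal, these polynomials would have a common root in a finite field, say of characteristic $p$. Let $r$ be the order of this root. Then every $D_\ell$ contains a number of the form $rp^a$. The largest of these numbers is a multiple of the others. It is therefore a proper divisor of $j$ which divides no $j/\ell$, and this is impossible. So $y=0$.
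\end{proof}

\section{The class of a stably rational torus}\label{sec:main}

We now let $G$ be arbitrary. Fix an integer $d\geq1$. Given a presentation \eqref{eq:presentation}, put $f=f_{x,G}$ and let $s_i$ be the number of $G$-orbits in $S_i$ whose size is divisible by $d$. Then $f$ has order $s_2-s_1$ at $\Phi_d$. We write $P_i=P_i'\oplus P_i''$, where $P_i''$ is spanned by these $s_i$ orbits and $P_i'$ by the others.

\begin{lemma}\label{lem:hypo}
If $G$ is hypoelementary then $s_1\leq s_2$. Consequently $\Lambda_x$ is a polynomial.
\end{lemma}
\begin{proof}
Let $K$ be a normal Sylow $p$-subgroup with $G/K$ cyclic, and write $d=p^ad'$ with $p\nmid d'$. We may assume that $d'$ divides $\abs{G/K}$, since otherwise $s_1=s_2=0$. For a lattice $P$, let $D(P)$ be the image in $P/pP$ of the kernel of the map $P^K\to P_K/p^aP_K$, where $P_K$ denotes the coinvariants. Since $P_1/pP_1\to P_2/pP_2$ is injective, $D(P_1)$ is a $G/K$-submodule of $D(P_2)$.

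In a transitive $G$-set $O$, the size of every $K$-orbit is the $p$-part of $\abs O$. So $D(\bbZ[O])$ is $\bbF_p[O/K]$ if $p^a$ divides $\abs O$, and is zero otherwise. Hence a character $G/K\to\overline{\bbF}_p^{\times}$ of order $d'$ has multiplicity $s_i$ in $D(P_i)$, and $s_1\leq s_2$. For the last statement apply this to every $d$ and every subgroup of $G$.
\end{proof}

\subsection*{Localization at a cyclotomic polynomial}
Let $\cO$ be the local ring of $\bbQ[t]$ at $\Phi_d$. For a $G$-cover $Y\to X$ put
$$R(X)=\KV{X}\otimes_{\bbZ[t]}\cO,\qquad R(Y,G)=e_GR(X),$$
where $t$ acts as $\bbL$. The ring $R(Y,G)$ is a quotient of $R(X)$ in which each element of $\bur(G)$ becomes equal to its mark at $G$. By Proposition \ref{prop:basic}, for a map $O'\to O$ of transitive $G$-sets we have in $R(Y,G)$
\begin{equation}\label{eq:units}
[\bbZ[O]]=\bbL^{\abs O}-1,\qquad[\bbZ[O']/\bbZ[O]]=\frac{t^{\abs{O'}}-1}{t^{\abs O}-1}\bigg|_{t=\bbL}.
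\end{equation}
The first class is a unit if $d\nmid\abs O$. The second is a unit if $d$ divides both or neither of $\abs O$ and $\abs{O'}$. The local form of our theorem is the following.

\begin{proposition}\label{prop:local}
If $s_1\leq s_2$ then $[N]=f(\bbL)$ in $R(Y,G)$. If $s_1>s_2$ then $R(Y,G)=0$.
\end{proposition}

If $d\nmid\abs G$ this follows from $[P_1][N]=[P_2]$, because $[P_1]$ is then a unit. In the proof, which occupies the next three subsections, we therefore assume that $d$ divides $\abs G$. We shall have to change the group, and for this we use a lemma.

\begin{lemma}\label{lem:change}
\textup{(a)} Let $y\in R(X)$ and $H\leq G$. If $y$ pulls back to zero in $R(Y,H)$, then $e_H^Gy=0$.

\textup{(b)} Let $V\to V/C$ be a $C$-cover, and let $w\in\bbQ\otimes\bur(C)$ be an element whose pushforward $\int w$ from $V/C$ to $\spec k$ is a unit of $R(\spec k)$. Let $y\in R(Y,G)$. Suppose that $y$ pulls back to zero in $R(Y\times V,H)$ for every $H\leq G\times C$ which maps onto $G$ and whose image $C'$ in $C$ satisfies $m_{C'}(w)\neq0$. Then $y=0$.
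\end{lemma}
\begin{proof}
For (a), push forward along $Y/H\to X$ and use \eqref{eq:idempotent}. In (b), the product $e_Gw\in\bbQ\otimes\bur(G\times C)$ is a linear combination of the idempotents of the subgroups $H$ in question. By (a), it kills the pullback of $y$ to $X\times V/C$. Pushing forward to $X$ gives $y\int w=0$.
\end{proof}

\subsection*{The case of a cyclic quotient}
\begin{lemma}\label{lem:cyclicquotient}
Proposition \ref{prop:local} holds if, for every prime $\ell\mid d$, the group $G$ has a cyclic Sylow $\ell$-subgroup and a quotient of order $\ell$. In particular it holds for $d=1$.
\end{lemma}
\begin{proof}
If the normalizer of a cyclic Sylow subgroup acts nontrivially on it, then the Sylow subgroup lies in the commutator subgroup of $G$. So by Burnside's transfer theorem $G$ has a normal $\ell$-complement for each $\ell\mid d$. Hence $G$ has a cyclic quotient $C=G/J$ of order $d$, and $d\mid[G:H]$ if and only if $H\subset J$.

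Taking $J$-invariants gives a presentation $0\to P_1^J\to P_2^J\to N^J\to0$, where $P_i^J=\bbZ[S_i/J]$ and $S_i/J$ has $s_i$ free $C$-orbits. By \eqref{eq:chain},
$$[N][P_1/P_1^J]=[P_2/P_1^J]=[N^J][P_2/P_2^J].$$
By \eqref{eq:units} the classes $[P_i/P_i^J]$ are given by units of $\cO$, whose ratio is the ratio of the functions $f$ of the two presentations. So we may replace $N$ by $N^J$ and assume that $J$ acts trivially.

Put $F=\bbZ C$, so that $P_i=P_i'\oplus F^{\oplus s_i}$, and let $W=P_2/F^{\oplus s_1}$. Then $[W]=[N][P_1']$ by \eqref{eq:chain}. Since $\Ext^1_C(W,F)=0$,
\begin{equation}\label{eq:W}
W\oplus F^{\oplus s_1}\simeq P_2'\oplus F^{\oplus s_2}.
\end{equation}
For a $C$-lattice $M$ put $M^\flat=\sum_{\ell\mid d}M^{C[\ell]}$, where $C[\ell]$ is the subgroup of prime order $\ell$. This functor is additive, and $(P_2')^\flat=P_2'$.

Decompose $\bbZ_p\otimes F$ as in the proof of Lemma \ref{lem:pieces}. On a summand where $C[\ell]$ acts trivially for some $\ell\neq p$, both $F^\flat$ and $F^{C[\ell]}$ give the whole summand. On the remaining summand $F^\flat$ agrees with $F^{C[p]}$ if $p\mid d$, and is zero if $p\nmid d$. It follows that $F/F^\flat$ is torsion free, hence equal to $Z_d$, and that $\bigoplus_\ell F^{C[\ell]}\to F^\flat$ splits. So $F^\flat$ is an invertible lattice, and its class divides the unit $\prod_{\ell}(\bbL^{d/\ell}-1)$.

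Apply the functors $M^\flat$ and $M/M^\flat$ to \eqref{eq:W}. The first shows that $W^\flat$ is invertible, with $[W^\flat]=[P_2'][F^\flat]^{s_2-s_1}$. The second shows that $s_1\leq s_2$ and that $W/W^\flat$ is a stably free, hence free, $Z_d$-module of rank $s_2-s_1$. By Lemma \ref{lem:mult},
$$[N][P_1']=[W]=[P_2']\bigl([F^\flat][Z_d]\bigr)^{s_2-s_1}=[P_2'][F]^{s_2-s_1}.$$
Dividing by the unit $[P_1']$ gives $[N]=f(\bbL)$.
\end{proof}

\subsection*{The case of a large group}
\begin{definition}\label{def:large}
We call $G$ \emph{large} if, for some prime $\ell$, it has a non-cyclic $\ell$-subgroup $H$ such that $d/\gcd(d,[G:H])$ equals $\ell$ or $\ell^2$.
\end{definition}

A group that maps onto a large group is large: take a Sylow $\ell$-subgroup of the inverse image of $H$. In this subsection $G$ is large and $H$ is as in the definition. We first prove Proposition \ref{prop:local} up to a root of unity, and then show that this root of unity is $1$.

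Let $s\colon\bbQ\otimes\bur(G)\to\bbQ$ be the linear map that counts orbits of size divisible by $d$, and put
$$\theta=\ind_H^Ge_H=\sum_{K\leq H}a_K[G/K],\qquad a_K=\frac{\mu(K,H)}{[H:K]}.$$
The marks of $\theta$ at cyclic subgroups vanish, so its permutation character is zero. In particular $\sum a_K=0$. Therefore $s(\theta)$ is $-1$ or $-1+r/\ell$, according to the two cases of the definition, where $r$ is the number of maximal subgroups of $H$. Since $r\equiv1\pmod\ell$,
\begin{equation}\label{eq:stheta}
s(\theta)\neq0.
\end{equation}

Consider the lattice
$$U_0=\bigoplus_{d\,\nmid\,[G:K]}\bbZ[G/K]\ \oplus\bigoplus_{d\,\mid\,[G:K]}\bbZ G/\bbZ[G/K],$$
where $K$ runs over the subgroups of $G$. Its class is a unit by \eqref{eq:units}. It is also faithful. Indeed, an irreducible complex representation $\rho$ not occurring in it would have multiplicity $s([G/K])\dim\rho$ in $\mathbb C[G/K]$ for every $K$. It would then have nonzero multiplicity in the character of $\theta$, by \eqref{eq:stheta}. Let
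$$\Omega=\bigl\{[U]/[U_0]:U\vee U_0\bigr\}\subset R(Y,G).$$
By (G2), the elements of $\Omega$ have finite multiplicative order. By (G3), if $M\vee M'$ then $[M]=\omega[M']$ for some $\omega\in\Omega$.

\begin{lemma}\label{lem:approx}
If $s_1\leq s_2$ then $[N]=\omega f(\bbL)$ for some $\omega\in\Omega$. If $s_1>s_2$ then $R(Y,G)=0$.
\end{lemma}
\begin{proof}
Put $F=\bbZ G$. Embed the lattice of each orbit in $P_i''$ in its own copy of $F$, as in Proposition \ref{prop:basic}. This gives primitive embeddings $P_i\subset E_i=P_i'\oplus F^{\oplus s_i}$, and $[E_i/P_i]$ and $[P_i']$ are units. Thus $P_1$ is a primitive sublattice of both $E_1$ and $E_2$. Using the projections $E_i\to P_i'$, form
$$E=(E_1\oplus E_2)/P_1,\qquad U=(E_1\oplus P_2')/P_1,\qquad W=(P_1'\oplus E_2)/P_1.$$
Since $\Ext^1_G(E_1/P_1,F)=0$, the component $P_1\to F^{\oplus s_2}$ extends to $E_1$. It can therefore be removed by an automorphism of $E_1\oplus E_2$. The same applies to the component $P_1\to F^{\oplus s_1}$, which extends to $E_2$. Hence
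\begin{equation}\label{eq:stable}
U\oplus F^{\oplus s_2}\simeq E\simeq W\oplus F^{\oplus s_1}.
\end{equation}
By \eqref{eq:pushout} and \eqref{eq:chain},
$$[U]=[E_1/P_1][P_2'],\qquad[W]=[N][E_2/P_2][P_1'].$$
If $s_1\leq s_2$, then \eqref{eq:stable} and (G1) give $W\vee U\oplus F^{\oplus(s_2-s_1)}$. So $[W]=\omega[U][F]^{s_2-s_1}$, and substituting \eqref{eq:units} yields $[N]=\omega f(\bbL)$.

If $s_1>s_2$, we get in the same way that $[W][F]^{s_1-s_2}=\omega[U]$. Hence $\Phi_d(\bbL)$ is a unit, and so is the image of every nonzero element of $\cO$. By Lemma \ref{lem:hypo}, $G$ is not hypoelementary. Take $S$ and $S'$ as in (G4). The polynomial $f_{[S],G}-f_{[S'],G}$ maps to $[\bbZ[S]]-[\bbZ[S']]=0$ in $R(Y,G)$. It is nonzero, because its coefficient of $t^{\abs S-1}$ is $\abs{S'^G}-\abs{S^G}$. So $R(Y,G)=0$.
\end{proof}

In the next two proofs we use semidirect products $M\rtimes G$, where $M$ is a finite $\bbF_qG$-module and $q\nmid\abs G$. For a submodule $D$, the quotient $M/D$ is an $(M\rtimes G)$-set under the affine action. Every subgroup mapping onto $G$ is conjugate to $M'\rtimes G$ for a submodule $M'$. The mark of $[M/D]$ at this subgroup is $\abs{(M/D)^G}$ if $M'\subset D$, and zero otherwise.

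\begin{lemma}\label{lem:vanish}
Let $q\nmid\abs G$ be a prime, let $M$ be a finite $\bbF_qG$-module of dimension at least $2$, and let $\Gamma=M\rtimes G$. Then $R(Y',\Gamma)=0$ for every $\Gamma$-cover $Y'\to X'$.
\end{lemma}
\begin{proof}
If $H$ acts nontrivially on $M$, let $M_0$ be a nontrivial simple $H$-submodule and put $\eta=1-[M_0]$. Otherwise let $M_0$ be a plane in $M$ and put
$$\eta=1-\frac1q\sum_D[M_0/D]+\frac1q[M_0],$$
the sum being over its $q+1$ lines. Let $\widetilde H=M_0\rtimes H$. In both cases a comparison of marks gives $e_{\widetilde H}=e_H\eta$.

The group $\widetilde H$ is not hypoelementary. Its quotient by a normal $p$-subgroup with $p\neq\ell$ contains $H$. Its quotient by a normal $\ell$-subgroup contains $M_0$ as a subgroup which is non-central or non-cyclic. Applying (G4) and inducing, we obtain a presentation of the zero $\Gamma$-lattice with $x=h\ind_{\widetilde H}^\Gamma e_{\widetilde H}$, where $h>0$ may be taken as divisible as we wish. Its function is
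$$f(t)=\prod_{K\leq H}\prod_j\bigl(t^{[G:K]q^j}-1\bigr)^{ha_Kb_j}.$$
Here, with $u=\dim M/M_0$, the numbers $b_j$ are given in the two cases by
$$\sum_jb_jz^j=z^u(1-z^{\dim M_0})\quad\text{and}\quad\sum_jb_jz^j=z^u(1-z)(1-z/q).$$
In either case $\sum b_j=0$ and $\sum jb_j\neq0$.

As $q\nmid d$, the order of $f$ at $\Phi_d$ is $hs(\theta)\sum b_j=0$. Let $\zeta$ be a primitive complex $d$th root of unity. In computing $f(\zeta)$ we may thus replace each factor $t^m-1$ with $d\mid m$ by $m/d$. The other factors $\zeta^m-1$ are units at the primes above $q$. So the valuation of $f(\zeta)$ at such a prime is $hs(\theta)\sum jb_j$, which is nonzero by \eqref{eq:stheta}. Hence $f(\zeta)$ is not a root of unity, and $f^r-1$ is a unit of $\cO$ for every $r\geq1$.

On the other hand $\Gamma$ is large, and the zero lattice has class $1$. So Lemma \ref{lem:approx} gives $f(\bbL)^r=1$ in $R(Y',\Gamma)$ for some $r\geq1$. This ring is therefore zero.
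\end{proof}

\begin{lemma}\label{lem:genus}
We have $\Omega=\{1\}$. Hence Proposition \ref{prop:local} holds for large $G$.
\end{lemma}
\begin{proof}
By (G2) and (G1), two lattices in the genus of $U_0$ are joined by a chain of inclusions $U\subset U'$ within that genus, where $U'/U$ is a simple $\bbF_qG$-module for a prime $q\nmid\abs G$ different from $\kar k$. For such an inclusion, $[U]$ is a unit and $\omega=[U']/[U]$ has finite order. We must show that $\omega=1$.

Apply Lemma \ref{lem:change}(b) with $V=\spec k(\mu_q)$ and $w=1$. It allows us to assume that $\mu_q$ is constant over $Y$, with $G$ acting on it through a character. The new group is still large and of order prime to $q$. The kernel of the isogeny $T_U\to T_{U'}$ is now the twist of the simple $\bbF_qG$-module $A=(U'/U)\otimes\mu_q$. Put $M=A\oplus A$ and $\Gamma=M\rtimes G$. With all products taken over $X$, the map
$$Y'=T_U\times T_U\times Y\longrightarrow X'=T_{U'}\times T_{U'}$$
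is a $\Gamma$-cover.

Let $a=\abs{A^G}$ and $b=\abs{\End_GA}$. The nonzero proper submodules $D$ of $M$ are $0\oplus A$ and the $b$ graphs of endomorphisms of $A$. A comparison of marks gives
\begin{equation}\label{eq:eGamma}
e_\Gamma=e_G\Bigl(1-\frac1a\sum_D[M/D]+\frac b{a^2}[M]\Bigr).
\end{equation}
The covers of $X'$ attached to $M$ and $M/D$ are $T_U\times T_U$ and $(T_U\times T_U)/D$. We claim that the latter is isomorphic to $T_U\times T_{U'}$ over $X$. This is clear for $D=0\oplus A$, so let $D$ be the graph of $\alpha$. Since $q\nmid\abs G$, the module $A$ is a direct summand of $(U/qU)\otimes\mu_q$, and $\End_GU\to\End_G(U/qU)$ is onto. Hence $\alpha$ extends to an endomorphism of $T_U$. The automorphism $(v,v')\mapsto(v,v'\alpha(v)^{-1})$ takes $D$ to $A\oplus0$, which proves the claim.

By Lemma \ref{lem:vanish}, $e_\Gamma=0$ in $R(X')$. Push \eqref{eq:eGamma} forward to $X$ and divide by $[U]^2$. The result is
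$$0=\omega^2-\frac{b+1}a\,\omega+\frac b{a^2}=\Bigl(\omega-\frac1a\Bigr)\Bigl(\omega-\frac ba\Bigr)\in R(Y,G).$$
Since $A$ is simple, either $a=1<b$ or $a=b=q$. So $(\omega-1)(\omega-c)=0$ for a positive rational number $c\neq1$. If $\omega^r=1$ with $r\geq 1$, then $\omega-c$ divides the nonzero rational number $1-c^r$, and is thus a unit. Hence $\omega=1$. The last statement now follows from Lemma \ref{lem:approx}.
\end{proof}

\subsection*{Enlarging the group}
The groups not yet covered can be made large by means of an auxiliary cyclic cover.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Recall that $d$ divides $\abs G$. Let $\ell\mid d$ be a prime, and let $\ell^a$ be the exact power of $\ell$ dividing $d$. If $G$ contains $(\bbZ/\ell)^2$, then a Sylow $\ell$-subgroup has a non-cyclic subgroup of index $\ell^{\max(a-2,0)}$, so $G$ is large. It is also large if its Sylow $\ell$-subgroup is non-cyclic and $a\leq2$. A non-cyclic $\ell$-group not containing $(\bbZ/\ell)^2$ is a generalized quaternion group. By Lemmas \ref{lem:cyclicquotient} and \ref{lem:genus} there remain two cases:
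\begin{itemize}
\item[(i)] for some prime $\ell\mid d$, the group $G$ has no quotient of order $\ell$;
\item[(ii)] $8\mid d$, and the Sylow $2$-subgroups of $G$ are generalized quaternion.
\end{itemize}
Put $C=\bbZ/\ell$ in case (i), and put $\ell=2$ and $C=\bbZ/4$ in case (ii).

Every $H\leq G\times C$ that maps onto both factors contains $(\bbZ/\ell)^2$, and so is large. In case (i) this is because $H=G\times C$. In case (ii), a Sylow $2$-subgroup of $H$ maps onto $C$ and onto a generalized quaternion group $Q\leq G$. Its commutator subgroup contains the central involution of $Q\times0$. It also meets $1\times C$ nontrivially, since $Q$ has no cyclic quotient of order $4$.

The proposition is thus known for these $H$, and $f$, $s_1$ and $s_2$ are the same for $H$ as for $G$. We apply Lemma \ref{lem:change}(b) with $w=e_C$, taking $y=[N]-f(\bbL)$ if $s_1\leq s_2$ and $y=1$ otherwise. It only remains to find a $C$-cover for which
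$$\textstyle\int e_C=[V/C]-\frac1\ell[V/\ell C]$$
is a unit of $R(\spec k)$. In each case $V$ will be an algebraic group containing $C$.

If $\ell=\kar k$, let $V$ be the group of Witt vectors of length $1$ or $2$ respectively. Both quotients are affine spaces, so $\int e_C=(1-1/\ell)\bbL^{\dim V}$.

Suppose that $\ell\neq\kar k$. In case (ii) let $V$ be the torus $u^2+v^2=1$. Isogenous tori of dimension one are isomorphic, so $\int e_C=[V]/2$. The class $[V]$ is given by a polynomial with marks $t\pm1$, and is a unit because $8\mid d$. In case (i) let $V$ be the torus of units of $k(\mu_\ell)$, with $C$ generated by a root of unity. The degree of this field is less than $\ell$. So $[V]$ is a unit by \eqref{eq:marks}, and the lattices of $V$ and $V/C$ are in the same genus by (G1). By (G2), $\omega=[V/C]/[V]$ has finite order. Hence $\int e_C=[V](\omega-1/\ell)$ is a unit.
\end{proof}

\subsection*{The formula}
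We now let $d$ vary and put the local results together.

\begin{theorem}\label{thm:main}
Let $T$ be a stably rational torus over an arbitrary field $k$, and let $G$ and $x$ be attached to a sequence \eqref{eq:resolution}. For $H\leq G$ write $f_{x,H}=\nu_H/\delta_H$ in lowest terms. Then $\delta_H(\bbL)$ is invertible in the ring $e_H^G\bbQ[\bbL]\subset\bbQ\otimes\KV{k}$, and
$$[T]=\Lambda_x(\bbL):=\sum_He_H^G\,\frac{\nu_H(\bbL)}{\delta_H(\bbL)}\in\bbQ\otimes\KV{k},$$
the sum being over conjugacy classes of subgroups. If $\Lambda_x$ is a polynomial, for instance if $G$ is hypoelementary, then the two sides of \eqref{eq:finite} differ by an element of finite additive order.
\end{theorem}
\begin{proof}
Let $Y$ be the spectrum of the Galois extension with group $G$. We apply Proposition \ref{prop:local} to the $H$-cover $Y\to Y/H$, and then use Lemma \ref{lem:change}(a).

If $\Phi_d$ divides $\delta_H$, we find that $e_H^G$ vanishes after localization at $\Phi_d$. All irreducible factors of $\delta_H$ are cyclotomic. So $\delta_H$ and the annihilator of $e_H^G$ generate the unit ideal of $\bbQ[t]$, which is the first assertion.

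We also find that $y=e_H^G\bigl(\delta_H(\bbL)[T]-\nu_H(\bbL)\bigr)$ vanishes after localization at every $\Phi_d$. On the other hand, the relation $[L_1^*][T]=[L_2^*]$ shows that $y$ is killed by a product of cyclotomic polynomials. Hence $y=0$, and summing over $H$ gives the formula. The last sentence follows from this and Lemma \ref{lem:hypo}.
\end{proof}

Together with Proposition \ref{prop:necessary} and Theorem \ref{thm:cyclic} we obtain the following criterion.

\begin{corollary}
A torus $T$ over a field of characteristic zero is stably rational if and only if a nonzero integer multiple of $[T]$ lies in $\artcl[\bbL]$. If the splitting field of $T$ is cyclic, this is also equivalent to $[T]\in\artcl[\bbL]$.
\end{corollary}

\begin{example}
Let $L$ and $L'$ be separable algebras of coprime dimensions, corresponding to $S$ and $S'$, and let $T=(L\otimes L')^*/L^*L'^*$. These tori were studied by Klyachko; see \cite{Vo}. The kernel of $\bbZ[S]\oplus\bbZ[S']\to\bbZ[S\times S']$ is generated by $(\sum s,-\sum s')$. By coprimality some invariant linear form takes the value $1$ on this vector. Adding that form as a further component gives a presentation with $x=([S]-1)([S']-1)$.

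Here $\Lambda_x$ is a polynomial, whatever the Galois group. Indeed, fix $H$ and $d>1$. One of the two sets, say $S'$, has an $H$-orbit $O_0'$ of size not divisible by $d$. Choose any orbit $O_0\subset S$. As $O\subset S$ and $O'\subset S'$ run over the orbits of size divisible by $d$, the sets $O\times O_0'$ and $O_0\times O'$ are disjoint, and each contains an orbit of size divisible by $d$. So $f_{x,H}$ has no pole at $\Phi_d$. Its order at $\Phi_1$ is the rank of the $H$-invariant cocharacters, so there is no pole there either. Therefore, up to torsion,
$$[T]=\sum_{i=0}^n(-1)^i\lambda^i\Bigl(\bigl([\spec L]-1\bigr)\bigl([\spec L']-1\bigr)\Bigr)\bbL^{n-i},\qquad n=\dim T.$$
\end{example}

\begin{remark}
If $\kar k=0$ and $G$ is not hypoelementary, the rational function in Theorem \ref{thm:main} cannot always be replaced by the finite sum \eqref{eq:finite}. By (G4), $\Gm$ has a presentation with $x=1+he_G$ for some $h>0$. The finite sum is then $\bbL-1-he_G$. But $he_G$ has infinite order in $\KV{k}$, since the spectra of non-isomorphic finite extensions of $k$ are not stably birational.
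\end{remark}

\end{document}
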